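# A short proof of the Müntz distance estimate for exponentials with multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zikkos proved a sharp lower bound for the distance in $L^p(\gamma,\beta)$ from $x^ke^{\lambda_nx}$ to the span of the other members of a Müntz system with complex exponents and unbounded multiplicities. We give a short proof that starts from the definitions, uses only finite products, and quotes only textbook facts. We then derive the accompanying theorems on closed spans, biorthogonal families, moment problems and Carleson's equation. We also show that the accompanying claim of hereditary completeness fails for multiple exponents.

## 1. Introduction

Let $\lambda_1,\lambda_2,\dots$ be distinct nonzero complex numbers with multiplicities $\mu_n\ge1$. Write $\Lambda=\{\lambda_n,\mu_n\}$ and
$$e_{n,k}(x)=x^ke^{\lambda_nx}\qquad(n\ge1,\ 0\le k<\mu_n).$$
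Zikkos [Z] considers three conditions.

* **(A)** $\sum_n\mu_n/|\lambda_n|<\infty$.
* **(B)** $|\arg\lambda_n|\le\eta$ for all $n$, for some $\eta<\pi/2$.
* **(C)** $\Lambda$ is an interpolating variety for entire functions of exponential type zero. That is, whenever $\sup_n e^{-\varepsilon|\lambda_n|}\sum_k|a_{n,k}|<\infty$ for every $\varepsilon>0$, some entire $F$ of exponential type zero satisfies $F^{(k)}(\lambda_n)/k!=a_{n,k}$ for all $n,k$.

Let $D_{p,n,k}$ be the distance in $L^p(\gamma,\beta)$ from $e_{n,k}$ to the span of all the other $e_{j,l}$. The main theorem of [Z], called there the Fundamental Result, is the following.

**Theorem 1** ([Z, Theorem 1.1], and [Z, Theorem 10.1] for $p=\infty$). *Assume (A), (B) and (C), and let $(\gamma,\beta)$ be a bounded interval. For every $\varepsilon>0$ there is $u_\varepsilon>0$ such that*
$$D_{p,n,k}\ge u_\varepsilon e^{(\beta-\varepsilon)\operatorname{Re}\lambda_n}\qquad\text{for all }n,k\text{ and }1\le p\le\infty .$$

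The dependence of $u_\varepsilon$ on the interval is discussed in §4.1.

### Earlier work

Luxemburg and Korevaar [LK, Theorem 7.1] proved the estimate for simple exponents with $|\lambda_n-\lambda_m|\ge c|n-m|$. Ammar-Khodja, Benabdallah, González-Burgos and de Teresa [ABGT, Theorem 1.2] treated constant multiplicity in $L^2$ under the same separation. A subclass of the sequences in Theorem 1 was studied in [Z1]. The recent papers [Z2, Z3] concern simple real exponents and quote the estimate from [LK].

The only proof of the full theorem that I know is in [Z, §§2–4]. It uses:

1. the geometric and the analytic characterizations of (C) by Berenstein, Li and Vidras [BLV];
2. a separation lemma for the exponents;
3. lower bounds for a canonical product on small circles, obtained from Hadamard factorization and Carathéodory's inequality;
4. the Luxemburg–Korevaar entire function, together with a lower bound from [Z1] for an infinite product of cosines;
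5. Laurent expansions on those circles and the Paley–Wiener theorem.

The other standard route goes through a Blaschke product and the half-line. As carried out in [Z, Appendix C], it also needs items 1–3, and one must still pass to a bounded interval.

### What is new

Our proof uses none of items 1–5. Its tools are Banach's open mapping theorem, the maximum principle, Cauchy's estimates and Fourier inversion. It gives a stronger statement, which does not require (B) and gains a factor $k!$.

**Theorem 2.** *Assume (A) and (C). For every nonempty bounded open interval $J$ and every $\varepsilon>0$ there is $K$ such that every finite sum $P=\sum c_{j,l}e_{j,l}$ satisfies*
$$k!\,|c_{n,k}|\le Ke^{\varepsilon|\lambda_n|}\int_J|P(x)e^{-\lambda_nx}|\,dx\qquad\text{for all }n,k .$$

The simplification comes from working on one large disc about $\lambda_n$, of radius comparable to $\varepsilon|\lambda_n|$. The function supplied by (C) already vanishes at the other exponents in this disc, so we divide them out using the maximum principle. We never need to know how close they are to $\lambda_n$. The exponents outside the disc are removed by explicit factors of modulus at most $1$ on the imaginary axis.

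The individual devices are classical. Multipliers with compactly supported Fourier transform are used in [LK], and convolving uniform densities is the usual way to build bump functions [H, §1.3]. The open mapping argument is standard in interpolation theory [BT]. Correction by a Taylor polynomial is Hermite's device, also used in [Z]. Discs of radius proportional to $|\lambda_n|$ occur in Krivosheev's condensation index [Kr].

Section 2 contains the entire proof of Theorems 1 and 2.

## 2. The proof

Write $\hat g(w)=\int g(x)e^{wx}\,dx$, and put
$$s(w)=\frac{\sinh 2w}{2w}.$$
For $r>0$, the function $s(w/r)$ is the transform of the uniform probability density on $[-2/r,2/r]$. We need two inequalities. For real $t$,
$$(1+t^2)\,|s(it)|^2=\cos^2t\,\frac{\sin^2t}{t^2}+\sin^2t\cos^2t\le\cos^2t+\sin^2t=1. \tag{1}$$
For $|w|\le\frac12$, the power series gives $|s(w)-1|\le4(\sinh1-1)|w|^2\le|w|^2$. Hence
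$$\min\bigl(|s(w)|,\,|1-w^2|\bigr)\ge1-|w|^2\ge e^{-|w|}\qquad(|w|\le\tfrac12). \tag{2}$$

**Lemma.** *Let $\mu\ge1$ be an integer, let $R>0$, and let $w_1,\dots,w_N$ be nonzero complex numbers, with repetitions allowed. Put*
$$\sigma=\frac{\mu+1}{R}+\sum_{j=1}^N\frac1{\max(R,|w_j|)} .$$
*Let $f$ be entire and divisible by $\prod_j(w-w_j)$, with $|f(w)|\le M$ for $|w|\le2R$. Then there is a continuous $g$, supported in $[-4\sigma,4\sigma]$, such that $|g|\le MRe^{3\sigma R}$ and $\hat g-f$ is divisible by $w^\mu\prod_j(w-w_j)$.*

*Proof.* Call $w_j$ *near* if $|w_j|\le R$, and *far* otherwise. Let $m$ be the number of near points and put $L=m+\mu+1$, so that $\sigma=L/R+\sum_{\rm far}1/|w_j|$. Define
$$Q(w)=\prod_{\rm near}\frac{w-w_j}{R},\qquad T(w)=s\Bigl(\frac wR\Bigr)^{L}\prod_{\rm far}\Bigl(1-\frac{w^2}{w_j^2}\Bigr)s\Bigl(\frac w{|w_j|}\Bigr)^2 .$$

On $|w|=2R$ we have $|Q|\ge1$. So the entire function $f/Q$ is bounded by $M$ on $|w|\le 2R$. By (2), $|T|\ge e^{-2\sigma R}$ on $|w|\le R/2$. Thus $f/(QT)$ is holomorphic and bounded by $Me^{2\sigma R}$ on this smaller disc. Let $q$ be its Taylor polynomial of order $\mu-1$ at $0$, and set
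$$G=qQT .$$
Then $G-f=O(w^\mu)$ at $0$, and both $G$ and $f$ are divisible by $\prod_j(w-w_j)$. So $G-f$ has the required zeros.

Next, $G$ is a polynomial $\Pi$ times $d=L+2(N-m)$ factors of the form $s(w/r)$, and $\deg\Pi\le d-2$. The convolution $\varphi$ of the corresponding $d$ uniform densities is of class $C^{d-2}$ and is supported in $[-4\sigma,4\sigma]$. Hence $g=\Pi(-d/dx)\varphi$ is continuous, is supported there too, and satisfies $\hat g=G$.

It remains to bound $g$. Let $t$ be real. Cauchy's estimates give
$$|q(iRt)|\le Me^{2\sigma R}\sum_{l<\mu}(2|t|)^l\le Me^{2\sigma R}(1+2|t|)^{\mu-1}.$$
Also $|Q(iRt)|\le(1+|t|)^m$. By (1), each far factor of $T$ has modulus at most $1$ on the imaginary axis, and so $|T(iRt)|\le(1+t^2)^{-L/2}$. Since $1+2|t|\le e\sqrt{1+t^2}$ and $L\le\sigma R$,
$$|G(iRt)|\le Me^{2\sigma R}\,\frac{(1+2|t|)^{L-2}}{(1+t^2)^{L/2}}\le\frac{Me^{3\sigma R}}{1+t^2}.$$
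Fourier inversion gives $|g|\le\frac1{2\pi}\int|G(iy)|\,dy\le MRe^{3\sigma R}$. ∎

**Proof of Theorem 2.** We may assume $\varepsilon\le1$. Choose $b$ and $0<\delta\le1$ with $[b-4\delta,b+4\delta]\subset J$, and put $\theta=\varepsilon/(2|b|+7)$.

*Use of (C).* The entire functions $F$ for which
$$\sup_z|F(z)|e^{-\theta|z|}+\sum_j\sum_{l<\mu_j}\frac{|F^{(l)}(\lambda_j)|}{l!}$$
is finite form a Banach space with this norm. The map $F\mapsto(F^{(l)}(\lambda_j)/l!)$ from this space to $\ell^1$ is bounded, and by (C) it is onto. By the open mapping theorem, the unit vectors of $\ell^1$ have preimages $F_{n,k}$ satisfying
$$|F_{n,k}(z)|\le Ce^{\theta|z|},$$
with $C$ independent of $n$ and $k$.

*Use of (A).* By dominated convergence, we can fix $R_0>0$ so large that
$$\frac1{R_0}+\sum_j\mu_j\min\Bigl(\frac1{R_0},\frac2{\theta|\lambda_j|}\Bigr)\le\delta .$$
Given $n$, put $R=R_0+\theta|\lambda_n|$. For every $j$,
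$$|\lambda_j|\le|\lambda_j-\lambda_n|+R/\theta\le(2/\theta)\max(R,|\lambda_j-\lambda_n|).$$
Therefore
$$\frac1R+\sum_j\frac{\mu_j}{\max(R,|\lambda_j-\lambda_n|)}\le\delta. \tag{3}$$

*Extracting the coefficient.* Choose $\nu\ge n$ so that $P$ involves only $\lambda_1,\dots,\lambda_\nu$. Apply the Lemma with $\mu=\mu_n$, with the points $\lambda_j-\lambda_n$ ($j\le\nu$, $j\ne n$), each repeated $\mu_j$ times, and with
$$f(w)=e^{-bw}F_{n,k}(\lambda_n+w),\qquad M=Ce^{(2|b|+3)R}.$$
The term $j=n$ in (3) is $\mu_n/R$, so $\sigma\le\delta\le1$. We obtain $g$, supported in $[-4\delta,4\delta]$, with
$$|g|\le MRe^{3R}\le Ce^{(2|b|+7)R}=Ke^{\varepsilon|\lambda_n|},\qquad K=Ce^{(2|b|+7)R_0}.$$

The function $h(x)=g(x-b)e^{-\lambda_nx}$ is supported in $J$, and
$$\hat h(z)-F_{n,k}(z)=e^{b(z-\lambda_n)}(\hat g-f)(z-\lambda_n).$$
This difference vanishes to order at least $\mu_j$ at $\lambda_j$ for each $j\le\nu$. Consequently
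$$\int_J g(x-b)e^{-\lambda_nx}P(x)\,dx=\sum c_{j,l}\,\hat h^{(l)}(\lambda_j)=\sum c_{j,l}F_{n,k}^{(l)}(\lambda_j)=k!\,c_{n,k}.$$
The bound on $g$ completes the proof. ∎

**Proof of Theorem 1.** Apply Theorem 2 with $J=(\gamma,\beta)\cap(\beta-\varepsilon/2,\beta)$ and with $\frac\varepsilon2\cos\eta$ in place of $\varepsilon$. By (B), $|\lambda_n|\cos\eta\le\operatorname{Re}\lambda_n$, so
$$|c_{n,k}|\le K_\varepsilon\, e^{(\varepsilon-\beta)\operatorname{Re}\lambda_n}\|P\|_{L^1(\gamma,\beta)}. \tag{4}$$
Now $\|P\|_1\le\max(1,\beta-\gamma)\|P\|_p$, and $D_{p,n,k}$ is the infimum of $\|P\|_p$ over the finite sums with $c_{n,k}=1$. Take $u_\varepsilon=1/(K_\varepsilon\max(1,\beta-\gamma))$. ∎

## 3. Consequences

We now derive the other principal results of [Z]. Assume (A), (B) and (C), and let $1\le p<\infty$. Let $H_p$ be the closed span of the $e_{n,k}$ in $L^p(\gamma,\beta)$. By (4), the coefficients extend to bounded functionals $c_{n,k}(f)$ on $H_p$, and these still satisfy (4).

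A *$\Lambda$-series* will mean a series $\sum_n\bigl(\sum_ka_{n,k}e_{n,k}(z)\bigr)$ that converges locally uniformly in the open sector
$$\Theta=\{z:\operatorname{Re}z+|\operatorname{Im}z|\tan\eta<\beta\}.$$

**Corollary 3** ([Z, Theorems 1.2–1.4]). *A function $f\in L^p(\gamma,\beta)$ lies in $H_p$ if and only if it equals the sum of a $\Lambda$-series almost everywhere. The coefficients are then $a_{n,k}=c_{n,k}(f)$, so they are unique and satisfy (4).*

*Proof.* Let $Y\subset\Theta$ be compact. Choose $a>0$ with $\operatorname{Re}z+|\operatorname{Im}z|\tan\eta\le\beta-3a$ on $Y$. Then $|e^{\lambda_nz}|\le e^{(\beta-3a)\operatorname{Re}\lambda_n}$ on $Y$. Since $\mu_n=o(\operatorname{Re}\lambda_n)$, we have $\sum_k\sup_Y|z|^k=O(e^{a\operatorname{Re}\lambda_n})$. So (4) with $\varepsilon=a$ gives, for $f\in H_p$,
$$\sum_{n,k}|c_{n,k}(f)|\sup_Y|e_{n,k}|\le C_Y\|f\|_1\sum_ne^{-a\operatorname{Re}\lambda_n}<\infty .$$
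Thus $f\mapsto\sum c_{n,k}(f)e_{n,k}$ is continuous from $H_p$ to $C(Y)$. It reproduces finite sums. By density, it reproduces every $f\in H_p$ almost everywhere on $(\gamma,\beta)$.

For the converse we use translation, as in [Ko, Z]. Let $f\in L^p(\gamma,\beta)$ be the sum of a $\Lambda$-series. For $t>0$, the function $f_t=f(\cdot-t)$ is the uniform limit on $[\gamma,\beta]$ of the translated partial sums. These lie in the span, so $f_t\in H_p$. Since $f\in L^p(\gamma-1,\beta)$, we have $f_t\to f$ in $L^p(\gamma,\beta)$ as $t\downarrow0$. Hence $f\in H_p$, and
$$c_{n,k}(f)=\lim_{t\downarrow0}c_{n,k}(f_t)=\lim_{t\downarrow0}e^{-\lambda_nt}\sum_{l=k}^{\mu_n-1}\binom lk(-t)^{l-k}a_{n,l}=a_{n,k}.\qquad∎$$

**Corollary 4** ([Z, Theorems 1.5(I)–(III) and 1.6]). *There is a unique family $(r_{n,k})$ in $H_2$ biorthogonal to $(e_{n,k})$. It is complete in $H_2$, and*
$$c_{n,k}(f)=\langle f,r_{n,k}\rangle\quad(f\in H_2),\qquad\|r_{n,k}\|_2\le C_\varepsilon e^{(\varepsilon-\beta)\operatorname{Re}\lambda_n}.$$
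*If $d_{n,k}=O(e^{a\operatorname{Re}\lambda_n})$ with $a<\beta$, then exactly one $f\in H_2$ satisfies $\langle f,e_{n,k}\rangle=d_{n,k}$ for all $n,k$.*

*Proof.* Let $r_{n,k}\in H_2$ represent the functional $c_{n,k}$. The norm bound follows from (4). An element of $H_2$ orthogonal to every $r_{n,k}$ has zero series, so it vanishes by Corollary 3. The norm bound with $\varepsilon<\beta-a$ shows that $\sum d_{n,k}r_{n,k}$ converges absolutely in $H_2$, and its sum solves the moment problem. Both uniqueness claims hold because $(e_{n,k})$ is complete in $H_2$. ∎

For Carleson's equation, write $\partial=d/dx$ and
$$\Phi(z)=\prod_n(1-z/\lambda_n)^{\mu_n},\qquad\sum_m\kappa_mz^m=\prod_n(1+z/|\lambda_n|)^{\mu_n}.$$

**Corollary 5** ([Z, Theorem 1.7]). *A function $f\in C^\infty(\gamma,\beta)$ is the sum of a $\Lambda$-series if and only if $\sum\kappa_m|f^{(m)}|$ converges locally uniformly and $\Phi(\partial)f=0$.*

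*Proof.* Suppose the two conditions hold. We factor the operator, an idea going back to Ritt [R]. Write $\Phi=\Pi_N\Phi_N$, where $\Pi_N$ is the product over $n\le N$, of degree $d$.

The polynomial $\prod_{n\le N}(1+z/|\lambda_n|)^{\mu_n}$ has a positive coefficient in each degree $i\le d$. So for these $i$, the $m$-th Taylor coefficient of $z^i\Phi_N$ is $O(\kappa_m)$. Hence $f_N=\Phi_N(\partial)f$ may be differentiated termwise $d$ times, and $\Pi_N(\partial)f_N=\Phi(\partial)f=0$. Thus $f_N$ is a finite combination of the $e_{n,k}$.

The Taylor coefficients of $\Phi_N$ are bounded by $\kappa_m$ and tend to those of the constant $1$. So $f_N\to f$ locally uniformly. Now apply Corollary 3 on each compact subinterval of $(\gamma,\beta)$. The coefficients $\lim_Nc_{n,k}(f_N)$ do not depend on the subinterval, and the corresponding sectors exhaust $\Theta$.

Conversely, by (A) the function $\sum\kappa_mz^m$ has exponential type zero. So $\kappa_m\le C_\rho\rho^m/m!$ for each $\rho>0$. For $h$ holomorphic near the disc $|z-x|\le2\rho$, Cauchy's estimates give
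$$\kappa_m|h^{(m)}(x)|\le C_\rho2^{-m}\max_{|z-x|\le2\rho}|h(z)| .$$
Taking $h=f$ gives the convergence condition. Taking $h$ to be $f$ minus a partial sum gives $\Phi(\partial)f=0$, because $\Phi(\partial)$ annihilates every partial sum. ∎

## 4. Two corrections to the statements in [Z]

Nothing above depends on this section.

### 4.1. Dependence on the interval

In [Z], $u_\varepsilon$ is described as depending on $\Lambda$ and $\beta-\gamma$. If all $\mu_n=1$, translation shows that $D_{p,n,k}e^{-\beta\operatorname{Re}\lambda_n}$ depends on the interval only through its length. Our constant can then be chosen that way too. The same holds for arbitrary multiplicities if $x^k$ is replaced by $(x-\beta)^k$.

For the functions $x^ke^{\lambda_nx}$ themselves, dependence on the position is unavoidable once some $\mu_n\ge2$. Indeed, as $\beta\to\infty$ with $\beta-\gamma$ fixed,
$$D_{p,n,0}\le\|(1-x/\beta)e^{\lambda_nx}\|_p=O\bigl(\beta^{-1}e^{\beta\operatorname{Re}\lambda_n}\bigr).$$

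### 4.2. Hereditary completeness

Theorem 1.5(IV) of [Z] asserts that, for every partition $N_1\cup N_2$ of the index pairs, the system $\{e_{n,k}\}_{N_1}\cup\{r_{n,k}\}_{N_2}$ is complete in $H_2$. Let $V$ be the closed span of $\{e_{n,k}\}_{N_1}$, and let
$$W=\{f\in H_2: c_{n,k}(f)=0\text{ for all }(n,k)\in N_2\}.$$
The orthogonal complement of the mixed system is $W\ominus V$, so the assertion is that $V=W$.

Suppose that $(n,k)\in N_1$ and $k\ge1$ imply $(n,k-1)\in N_1$. Then the span of $\{e_{n,k}\}_{N_1}$ is translation invariant, and the proof of Corollary 3 gives $V=W$. In particular, the assertion is true for simple exponents (compare [ZG]). It is false in general.

**Example.** Let $\tau=\arctan\frac12$. For $n\ge1$, take simple exponents $a_n=(n\pi)^2$ and double exponents $b_n=(n\pi+\tau)^2$. Conditions (A) and (B) are clear. Condition (C) holds for every separated positive sequence with summable reciprocals and bounded multiplicities ([BLV]; see [Z, §2.2, Example iv]). Take $(\gamma,\beta)=(-1,0)$, and let $N_1$ index the functions $e^{a_nx}$ and $xe^{b_nx}$. We show that $V\neq W$.

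For $\operatorname{Re}z>0$, put $\zeta=\sqrt z$ and
$$U(z)=e^{-2\zeta}\sin\zeta,\qquad\Psi(z)=\cot(\zeta-\tau),\qquad v=\frac{\Psi'}U=\frac{-e^{2\zeta}}{2\zeta\sin\zeta\,\sin^2(\zeta-\tau)} .$$
Then $U(a_n)=U'(b_n)=0$.

*A functional vanishing on $V$.* Since $|U|\le e^{-\operatorname{Re}\zeta}$, the function $U$ lies in the Hardy space of the right half-plane. Hence $U=\hat g$ for some $g\in L^2(-\infty,0)$. Extend each $h\in H_2$ to $x<0$ by its series. By (4) with $\varepsilon=\frac12$, we have $|h(x)|\le C\|h\|_2e^x$ for $x\le-1$. So $\ell(h)=\int_{-\infty}^0hg$ is bounded on $H_2$. It vanishes on $V$ because $U(a_n)=U'(b_n)=0$.

*An element of $W$.* Let $\rho_N=(N\pi+\pi/2)^2$. Both sines in $v$ have modulus at least $ce^{|\operatorname{Im}\zeta|}$ wherever $|\operatorname{Im}\zeta|\ge1$, and also on the lines $\operatorname{Re}z=\rho_N$. Moreover $|z|^{1/2}/2\le\operatorname{Re}\zeta\le|\operatorname{Im}\zeta|+\sqrt{\operatorname{Re}z}$. So at all such points with $\operatorname{Re}z\ge1$,
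$$|v(z)|\le C\exp\bigl(3\sqrt{\operatorname{Re}z}-\tfrac12|z|^{1/2}\bigr).$$
We may therefore define
$$f(x)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}v(z)e^{zx}\,dz,$$
which is continuous on $\mathbb R$. For $x<0$, move the line to $\operatorname{Re}z=\rho_N$. The new integral is $O(e^{3\sqrt{\rho_N}+\rho_Nx})$, which tends to $0$.

The poles crossed are the $a_n$ and $b_n$. Those at $a_n$ are simple. Those at $b_n$ are double, and $v$ has zero residue there, because $\Psi'$ has zero residue and $U'(b_n)=0$. Thus
$$f(x)=\sum_{n\ge1}\Bigl(-\frac{\Psi'(a_n)}{U'(a_n)}\,e^{a_nx}+\frac{2\sqrt{b_n}}{U(b_n)}\,xe^{b_nx}\Bigr)\qquad(x<0).$$
The coefficients are $O(ne^{2\pi n})$, so this is a $\Lambda$-series. By Corollary 3, $f\in W$.

Finally, Fubini's theorem gives
$$\ell(f)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Psi'(z)\,dz=\frac{-i-i}{2\pi i}=-\frac1\pi\ne0 .$$
Hence $f\notin V$. ∎
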